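\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{leer}[prop]{}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\scO{\mathcal{O}}
\def\scP{\mathcal{P}}
\def\scC{\mathcal{C}}
\def\scE{\mathcal{E}}
\def\scG{\mathcal{G}}
\def\scM{\mathcal{M}}
\def\scV{\mathcal{V}}
\def\Cat{\mathcal{C}\!at}
\def\Top{\mathcal{T}\!op}
\def\SSets{\mathcal{SS}ets}
\def\Com{\mathcal{C}om}
\def\we{\mathrm{we}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}

\title[Strict symmetries in $\Cat$]{Strict Symmetries in $\Cat$ and the Homotopy Theory of Algebras over an Operad}
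\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all operads $\scO$ in $\Cat$ whose algebras model the homotopy theory of $B\scO$-spaces, and all those whose algebras form a model category with the weak equivalences detected by the classifying space functor $B$. The first property holds if and only if $\scO$ is $\Sigma$-free, which is the converse of a theorem of Fiedorowicz, Stelzer and Vogt. The second holds if and only if $\scO$ maps to a reduced $\Sigma$-free operad. This settles a question left open by these authors; for some $\Sigma$-free operads the answer is negative. The obstruction in both cases is a nilpotence theorem for the action of strictly symmetric operations on the homotopy groups of a coskeletal simplicial set. As applications we show that neither operads in $\Cat$ nor bipermutative categories admit such a model structure, and that for any variety of algebras either all internal categories are aspherical, or every nonempty small category is a retract of one of them.
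\end{abstract}

\maketitle

\section{Introduction}

In \cite{T3} Thomason proved that every connective spectrum is the $K$-theory of a symmetric monoidal category, and Mandell \cite{Man} refined this to a statement about arbitrary $E_\infty$-spaces. The corresponding models for $n$-fold loop spaces were proposed in \cite{BFSV} and studied in \cite{FV,FSV1}. Fiedorowicz, Stelzer and Vogt \cite{FSV} then found a common generalization: if $\scO$ is a $\Sigma$-free operad in $\Cat$, the classifying space functor induces an equivalence
\[
\scO\mbox{-}\Cat[\we^{-1}]\simeq B\scO\mbox{-}\Top[\we^{-1}] \tag{$*$}
\]
between the homotopy categories of $\scO$-categories and of $B\scO$-spaces.

Two problems remained. First, the rectification of \cite{FSV} needs $\Sigma$-freeness in order to commute $B$ with certain quotients. This does not tell us whether the hypothesis belongs to the method or to the theorem; simplicial algebras over the nerve $N\scO$ model all $B\scO$-spaces without any hypothesis. Second, it is left open in \cite[Section 11]{FSV} whether $\scO\mbox{-}\Cat$ carries a model structure. Pavlov \cite{Pav} constructed one for strict monoidal categories. He also showed that no model structure on $\Cat$ with these weak equivalences is cartesian, so that the general theorems on operads in monoidal model categories do not apply. Both problems are part of the question posed at the beginning of \cite{FV2}, how far algebraic structures on spaces can be reproduced in $\Cat$.

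In this paper we solve both problems for all one-colored operads $\scO$ in $\Cat$. Call an operad \emph{reduced} if its category of constants is a point. We prove in Theorems \ref{mainA} and \ref{mainB} that
\[
\begin{array}{lcl}
\text{$B$ induces the equivalence $(*)$} &\Longleftrightarrow& \text{$\scO$ is $\Sigma$-free},\\[1ex]
\text{$\scO\mbox{-}\Cat$ has a model structure} &\Longleftrightarrow& \text{$\scO$ maps to a reduced}\\
\text{with weak equivalences $\we$} && \text{$\Sigma$-free operad.}
\end{array}
\]
In the second statement nothing is assumed about the fibrations or cofibrations. If the condition holds, Thomason's model structure on $\Cat$ \cite{T2} lifts to $\scO\mbox{-}\Cat$, and the result is Quillen equivalent to the category of simplicial $N\scO$-algebras. This covers permutative, braided and $n$-fold monoidal categories. But there are $\Sigma$-free operads, even with all $\scO(n)$ contractible, for which no model structure exists.

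If $\scO$ is not $\Sigma$-free, $(*)$ fails in a strong sense. The topological abelian group $K(\mathbb Z,2)$, which is a $B\scO$-space for every $\scO$, has no categorical model. Moreover, the $\infty$-categorical localization of $\scO\mbox{-}\Cat$ lacks finite colimits and countable products, so it is not equivalent to the homotopy theory of any model category.

The source of these failures is a phenomenon which is not confined to operads. Suppose that an operation $t$ on a category $\scC$ satisfies an identity
\[
t(\ldots,x,\ldots)=t(\ldots,y,\ldots)
\]
in two variables, with $x$ and $y$ in the $i$-th place. We show that the map which $t$ induces through its $i$-th variable on $\pi_k(B\scC)$, $k\ge 2$, is locally nilpotent (Theorem \ref{nil}). The idea is to represent a homotopy class by two subdivided cubes with a common boundary. One application of $t$ makes the cubes agree along a middle wall, so the class becomes a sum of two classes of half the size. In the end only pairs of $k$-simplices with a common boundary remain, and these are trivial in the nerve of a category. The argument works for any $k$-coskeletal simplicial set. Hence the obstruction persists if categories are replaced by strict $d$-categories for any finite $d$.

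Identities of this form were introduced by Taylor \cite{Tay} in his characterization of the varieties whose topological algebras have abelian fundamental groups. Larose and Z\'adori \cite{LZ} proved that a finite poset with an idempotent operation satisfying such an identity in every variable, a \emph{Taylor operation}, has trivial homotopy groups; see also \cite{MO}. This is the closest precursor of the nilpotence theorem known to us. Another is the fact that categories internal to groups are groupoids \cite{BS} and, more generally, that simplicial Mal'tsev algebras are Kan complexes (see \cite{JP}). Our theorem needs neither finiteness nor idempotency. It shows that the categories internal to a variety are all aspherical exactly when the variety has a Taylor term (Theorem \ref{var}).

Section 2 collects the results we quote. In Section 3 we filter the homotopy groups of a simplicial set by the number of folds needed to reduce a representative to simplices, and in Section 4 we prove the nilpotence theorem. Section 5 turns it into an obstruction to the existence of homotopy limits and colimits. In Section 6 we analyse cell attachments in $\scO\mbox{-}\Cat$. The two classification theorems follow in Section 7, and Section 8 contains the applications.

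\section{Operads and their enveloping operads}

We write $N:\Cat\to\SSets$ for the nerve, $\cat$ for its left adjoint, and $B=|N(-)|$ for the classifying space functor with values in $k$-spaces. All three preserve finite products. A functor is a \emph{weak equivalence} if its nerve is one, and a homomorphism of algebras is a weak equivalence if its underlying map is one. If $\scM$ is a category with a class $\we$ of weak equivalences, $L\scM$ denotes its $\infty$-categorical localization, formed in a larger universe if necessary. The homotopy category of $L\scM$ is $\scM[\we^{-1}]$.

\begin{defi}
Operads are symmetric and have one color, and there is no restriction on $\scO(0)$. An operad $\scO$ in $\Cat$ is \emph{$\Sigma$-free} if $\Sigma_n$ acts freely on $\ob\scO(n)$ for all $n$, and \emph{reduced} if $\scO(0)$ is the terminal category $\ast$. The category of strict $\scO$-algebras and strict homomorphisms is denoted by $\scO\mbox{-}\Cat$.
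\end{defi}

An operad which maps to a $\Sigma$-free operad is $\Sigma$-free. Every operad maps to the terminal operad $\Com$, so commutative monoids are algebras over every operad.

\begin{leer}\label{facts}\textbf{Results from the literature.}
\begin{enumerate}
\item If $\scO$ is $\Sigma$-free, there is a functor $B\scO\mbox{-}\Top\to\scO\mbox{-}\Cat$ whose two composites with $B$ are joined to the identity functors by chains of natural weak equivalences \cite[Theorem 11.2 and its proof]{FSV}. So $B$ induces $(*)$, and also an equivalence of the $\infty$-categorical localizations.
\item For every $\scO$ the category $N\scO\mbox{-}\SSets$ is a model category, with fibrations and weak equivalences defined on underlying simplicial sets \cite{Rezk}. Since realization and the singular functor preserve finite products, they identify its localization with that of $B\scO\mbox{-}\Top$.
\item $\Cat$ has a model structure with the weak equivalences above, in which $f$ is a fibration if and only if $\Ex^2Nf$ is a Kan fibration. Its generating cofibrations and generating trivial cofibrations are the images under $\cat\Sd^2$ of the boundary inclusions and the horn inclusions \cite{T2}.
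\item A \emph{left semi-model structure} is defined like a model structure, except that the factorization into a trivial cofibration and a fibration, and the lifting property of trivial cofibrations, are only required for maps with cofibrant domain (see \cite{Bar}). If $\scM$ has a model structure or a left semi-model structure, then $L\scM$ has finite colimits \cite[dual of Theorem 7.5.18]{Cis}. If $\scM$ is a complete model category, $L\scM$ has small products \cite[Section 7.7]{Cis}.
\end{enumerate}
\end{leer}

\begin{leer}\label{env}\textbf{Enveloping operads} (see \cite[Section 1]{BM}). An $\scO$-algebra $X$ has an enveloping operad $\scO_X$. Operad maps $\scO_X\to\scP$ correspond to pairs consisting of an operad map $\scO\to\scP$ and a homomorphism of $\scO$-algebras $X\to\scP(0)$. One has $\scO_X(0)=X$, and $\scO_X\mbox{-}\Cat$ is the category of $\scO$-algebras under $X$. We write $\scO_\ast$ for the enveloping operad of the terminal algebra.
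\end{leer}

\begin{lem}\label{red}
The following are equivalent: $\scO_\ast$ is $\Sigma$-free; $\scO$ maps to a reduced $\Sigma$-free operad; $\scO_X$ is $\Sigma$-free for every $\scO$-algebra $X$.
\end{lem}
\begin{proof}
The operad $\scO_\ast$ is reduced and receives a map from $\scO$. A map from $\scO$ to a reduced operad extends to every $\scO_X$ by the universal property.
\end{proof}

\section{Folds}

A \emph{$k$-block} is an ordered simplicial complex $K$, regarded as a simplicial set, which linearly triangulates a convex polytope of dimension $k$. The subcomplex triangulating the boundary is denoted by $\partial K$. Products of blocks are blocks.

\begin{defi}
A \emph{fold} of a $k$-block $K$ consists of a hyperplane which cuts $K$ into two subcomplexes $K'$ and $K''$, both $k$-blocks, and a simplicial retraction $\rho:K\to K'$ with $\rho(\partial K)\subset\partial K$. The simplex $\Delta^k$ has \emph{height} $0$, and $K$ has height at most $r+1$ if it admits a fold for which $K'$ and $K''$ have height at most $r$.
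\end{defi}

Let $Z_s$ be the poset $0<1>2<3>\cdots$ on the set $\{0,1,\ldots,2^s\}$.

\begin{lem}\label{height}
The block $(NZ_s)^k$ has finite height.
\end{lem}
\begin{proof}
We have $NZ_0=\Delta^1$. For $s\geq 1$ the map $x\mapsto\min(x,2^s-x)$ defines a fold of $NZ_s$ with both halves isomorphic to $NZ_{s-1}$. The product of a fold with a block is a fold. By induction on $k$ it therefore suffices to show that the prism $\Delta^j\times\Delta^1$ has finite height.

Use the coordinates $1=x_0\ge x_1\ge\cdots\ge x_j\ge x_{j+1}=0$ and $0\le y\le 1$. At the vertex $(m,e)$ we have $x_m=1$, $x_{m+1}=0$ and $y=e$. For $0\le l\le j$ let $K_l$ be the block $\{y\le x_l\}$. It is the nerve of the poset obtained from $[j]\times[1]$ by removing the elements $(m,1)$ with $m<l$. So $K_0$ is the prism and $K_j$ is a simplex. For $l<j$ the hyperplane $y=x_{l+1}$ cuts $K_l$ into $K''=K_{l+1}$ and the simplex
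\[
K'=\big((0,0)<\cdots<(l,0)<(l,1)<\cdots<(j,1)\big).
\]
Let $\rho$ send $(m,0)$ to $(l,1)$ for $m>l$ and fix all other vertices. This is an order preserving retraction onto $K'$. The boundary of $K_l$ is the union of the faces $\{y=0\}$, $\{y=x_l\}$ and $\{x_m=x_{m+1}\}$, $0\le m\le j$. The map $\rho$ sends $\{y=0\}$ into $\{x_j=x_{j+1}\}$, sends $\{y=x_l\}$ and $\{x_l=x_{l+1}\}$ into $\{y=x_l\}$, and sends each remaining face into itself. So it is a fold, and $K_l$ has height at most $j-l$.
\end{proof}

From now on $k\ge2$. The homotopy groups of a simplicial set are those of its realization.

\begin{defi}
A \emph{pillow} in a simplicial set $X$ is a pair of maps $u_0,u_1:K\to X$ from a $k$-block which agree on $\partial K$. It defines a map from the $k$-sphere $S_K=K\cup_{\partial K}K$ to $X$. After a choice of orientation and of a base vertex in $\partial K$ we obtain a homotopy class $[u_0,u_1]$. Let
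\[
\Fil_r\pi_k(X,x)\subset\pi_k(X,x)
\]
be the subgroup generated by the classes of pillows on blocks of height at most $r$, transported to $x$ along arbitrary paths.
\end{defi}

Recall that $X$ is \emph{$d$-coskeletal} if for $q>d$ every map $\partial\Delta^q\to X$ extends uniquely to $\Delta^q$. The nerve of a category is $d$-coskeletal for all $d\ge 2$.

\begin{prop}\label{fil}
\begin{enumerate}
\item $\pi_k(X,x)$ is the union of the subgroups $\Fil_r\pi_k(X,x)$.
\item If $X$ is $k$-coskeletal, then $\Fil_0\pi_k(X,x)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Since $X\to\Ex^\infty X$ is a weak equivalence to a Kan complex \cite{Kan}, every class is, up to transport, represented by a map $\Sd^m\partial\Delta^{k+1}\to X$ with $m\ge1$. So we may assume that $X=NR$, where $R$ is the poset of simplices of a finite simplicial complex $Y$, and that $x$ is a vertex of $Y$. Identify $BR$ with $|Y|$ and represent the class by $f:(I^k,\partial I^k)\to(|Y|,x)$.

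For $s\ge1$ the poset $Z_s^k$ is the poset of cells of the subdivision of $I^k$ into cubes of side $2^{1-s}$, and its nerve is the barycentric subdivision. For large $s$ we can choose for each vertex $w$ of the cubical subdivision a vertex $g(w)$ of $Y$ whose open star contains the images under $f$ of all closed cubes containing $w$. We can take $g(w)=x$ for $w\in\partial I^k$. For a cell $c$ put
\[
u(c)=\{g(w);\ w\text{ a vertex of }c\}.
\]
If $z$ is an interior point of $c$, then $u(c)$ is a face of the smallest simplex containing $f(z)$. Hence $u$ is an order preserving map $Z_s^k\to R$, and $Bu(z)$ and $f(z)$ lie in a common simplex of $Y$. The linear homotopy joins $f$ to $Bu$ relative to $\partial I^k$. So $[f]$ is, up to sign, the class of the pillow formed by $Nu$ and the constant map. Now apply Lemma \ref{height}.

(2) Let $u_0,u_1$ be $k$-simplices with the same boundary. In the boundary of the degenerate simplex $s_ku_0$ replace the last face by $u_1$. The resulting map $\partial\Delta^{k+1}\to X$ is the composite of a map $\partial\Delta^{k+1}\to S_{\Delta^k}$ of degree $\pm1$ with the pillow. It extends to $\Delta^{k+1}$, so $[u_0,u_1]=0$.
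\end{proof}

\section{The nilpotence theorem}

Let $t:X^n\to X$ be an operation on a space or a simplicial set. The map $t(x,\ldots,x,-,x,\ldots,x)$, with the free variable in the $i$-th place, induces a homomorphism
\[
\partial_it:\pi_k(X,x)\to\pi_k(X,t(x,\ldots,x)).
\]
It carries transport along a path $\gamma$ to transport along $t(\gamma,\ldots,\gamma)$. For based maps $f_1,\ldots,f_n:S^k\to(X,x)$ we have
\begin{equation}\label{sum}
[t(f_1,\ldots,f_n)]=\sum_{j=1}^n\partial_jt\,[f_j].
\end{equation}

\begin{defi}\label{taylor}
For $a\in\{0,1\}^n$ define $t_a:X^2\to X$ by $t_a(x_0,x_1)=t(x_{a_1},\ldots,x_{a_n})$. The $i$-th variable of $t$ is a \emph{Taylor variable} if $t_a=t_b$ for some $a,b$ with $a_i\ne b_i$. If $X$ is the nerve of a category, we only require a natural isomorphism $\theta:t_a\to t_b$ with $\theta_{(x,x)}=\id$ for all objects $x$.
\end{defi}

For example, if $t$ is invariant under a permutation of its variables which moves $i$, then the $i$-th variable is a Taylor variable: take for $a$ the characteristic function of $\{i\}$ and for $b$ its image under the permutation.

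\begin{prop}\label{halve}
Let $X$ be a simplicial set and let the $i$-th variable of $t:X^n\to X$ be a Taylor variable. Then $\partial_it$ maps $\Fil_r\pi_k$ into $\Fil_{r-1}\pi_k$ for all $r\ge1$.
\end{prop}
\begin{proof}
Since $\partial_it$ is compatible with transport, it suffices to consider the class of a pillow $(u_0,u_1)$ on a block $K$ of height at most $r$, based at any vertex of $\partial K$. At a vertex, $\partial_it$ is induced by a simplicial map, which takes pillows on $K$ to pillows on $K$. So we may assume that $K$ is not a simplex. Choose a fold $\rho:K\to K'$ with $K'$ and $K''$ of height at most $r-1$. Put $H=K'\cap K''$ and take the base vertex in $H\cap\partial K$. Let $a,b$ be as in Definition \ref{taylor}, with $a_i=0$ and $b_i=1$. Define $v_0,v_1:K\to X$ by
\begin{align*}
v_0&=t(u_{a_1}\rho,\ldots,u_{a_{i-1}}\rho,\ u_0,\ u_{a_{i+1}}\rho,\ldots,u_{a_n}\rho),\\
v_1&=t(u_{b_1}\rho,\ldots,u_{b_{i-1}}\rho,\ u_1,\ u_{b_{i+1}}\rho,\ldots,u_{b_n}\rho).
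\end{align*}
Each pair $(u_{a_j}\rho,u_{b_j}\rho)$ is a pillow because $\rho(\partial K)\subset\partial K$. Its class is zero, because the associated map on $S_K$ factors through the union of two copies of $K'$ along the disk $K'\cap\partial K$, which is contractible. Hence $(v_0,v_1)$ is a pillow, and by \eqref{sum}
\[
[v_0,v_1]=\partial_it\,[u_0,u_1].
\]

On $H$ the retraction $\rho$ is the identity, so there $v_0=t_a(u_0,u_1)$ and $v_1=t_b(u_0,u_1)$. If $t_a=t_b$, the maps $v_0$ and $v_1$ agree on $H$. If $X=N\scC$ and we only have $\theta$, regard $v_1$ as a functor $\cat K\to\scC$ and conjugate it by the isomorphisms $\theta_{(u_0y,u_1y)}$ at the vertices $y$ of $H$ and by identities at all other vertices. At the vertices of $\partial K$ all these isomorphisms are identities. So $v_1$ changes by a homotopy relative to $\partial K$, and afterwards it agrees with $v_0$ on $H$ by the naturality of $\theta$.

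In either case $v_0$ and $v_1$ now agree on $\partial K\cup H$. They restrict to pillows on $K'$ and $K''$, and the map $S_K\to X$ factors through $S_{K'}\cup_HS_{K''}$. Since $H$ is contractible, this union is homotopy equivalent to the wedge of the two spheres, and its $k$-th homotopy group is generated by them. So $[v_0,v_1]$ lies in $\Fil_{r-1}\pi_k$.
\end{proof}

Together with Proposition \ref{fil} this gives:

\begin{theo}\label{nil}
Let $k\ge2$ and let $X$ be a $k$-coskeletal simplicial set, for instance the nerve of a category. For every $\alpha\in\pi_k(X,x)$ there is an $r$ such that
\[
\partial_{i_r}t_r\circ\cdots\circ\partial_{i_1}t_1\,(\alpha)=0
\]
whenever $t_1,\ldots,t_r$ are operations on $X$ and the $i_j$-th variable of $t_j$ is a Taylor variable for each $j$. \qed
\end{theo}

\section{An obstruction to homotopy limits and colimits}

The number $r$ in Theorem \ref{nil} depends on $\alpha$. We show that it cannot be bounded, and that this rules out a universal example.

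\begin{defi}
Let $X$ be a space with an operation $t:X^n\to X$, and fix $i$. For $f:S^k\to X$ with $x=f(\ast)$ put $Df=t(x,\ldots,f,\ldots,x)$, with $f$ in the $i$-th place. This defines a self-map $D$ of the set $[S^k,X]$ of free homotopy classes. The \emph{depth} of $f$ is the least $r$ such that $D^rf$ is nullhomotopic, or $\infty$ if there is no such $r$.
\end{defi}

A map commuting with the operations does not increase depth, and it preserves depth if it is a weak equivalence. Hence morphisms in a localization with respect to weak equivalences do not increase depth either. By Theorem \ref{nil}, all classes in a $k$-coskeletal simplicial set have finite depth with respect to a Taylor variable.

\begin{lem}\label{deep}
Let $n\ge2$ and $r\ge0$. There is a commutative monoid $M$ in $\Cat$ and a map $S^2\to BM$ of depth greater than $r$ with respect to $t(x_1,\ldots,x_n)=x_1+\cdots+x_n$.
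\end{lem}
\begin{proof}
Put $m=n^r$. Identify the $m$-th symmetric power of $\mathbb{CP}^1$ with $\mathbb{CP}^m$ and embed it in a Euclidean space. Choose $\delta>0$ such that its open $\delta$-neighborhood $\Omega$ retracts onto it. Choose $\varepsilon>0$ such that $\sum z_j$ and $\sum z'_j$ have distance less than $\delta$ whenever each $z_j$ has distance less than $\varepsilon$ from $z'_j$.

Let $R$ be the poset of simplices of a triangulation of $\mathbb{CP}^1$ of mesh less than $\varepsilon$. Let $M$ be the monoid of finite formal sums of elements of $R$. We order it by $\sum p_j\le\sum q_j$ if both sums have the same number of terms and $p_j\le q_j$ after renumbering. Let $M_m\subset M$ be the poset of sums with $m$ terms, which is a union of components. Let $f:S^2=BR\to BM$ be the inclusion, based at a vertex $p$ of the triangulation. Then $D^rf$ is induced by
\[
R\to M_m,\qquad q\mapsto q+(m-1)p.
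\]
Send each element of $M_m$ to the sum of the barycenters of its terms, and extend affinely over the simplices of $BM_m$. Comparable elements go to points at distance less than $\delta$, so we obtain a map $g:BM_m\to\Omega$. For the same reason $g(D^rf(z))$ has distance less than $\delta$ from $z+(m-1)p$ for every $z\in\mathbb{CP}^1$. So $g\circ D^rf$ is homotopic in $\Omega$ to $z\mapsto z+(m-1)p$. This is the inclusion of a projective line in $\mathbb{CP}^m$, which is not nullhomotopic.
\end{proof}

\begin{prop}\label{obstr}
Let $\scM$ be a category with a class of weak equivalences, let $U:\scM\to\Cat$ preserve weak equivalences, and let $t:U^n\to U$ be a natural transformation. Assume:
\begin{enumerate}
\item $U$ has a left adjoint $F$, and $F[q]\to F[0]$ is a weak equivalence for all $q$;
\item the $i$-th variable of $t$ is a Taylor variable on every $UX$;
\item the depths of the maps $S^2\to BUX$, $X\in\scM$, are unbounded.
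\end{enumerate}
Then $L\scM$ has neither all finite colimits nor all countable products.
\end{prop}
\begin{proof}
The functor $BU$ induces a functor $\overline U$ from $L\scM$ to the $\infty$-category of spaces. We first show that it is corepresented by $F[0]$. The set of $q$-simplices of $NUX$ is $\scM(F[q],X)$. So, as a functor from $\scM$ to spaces, $BU$ is the colimit over $[q]\in\Delta^{\mathrm{op}}$ of the functors $\scM(F[q],-)$. Restriction of functors along $\scM\to L\scM$ is fully faithful. For any functor $G$ from $L\scM$ to spaces the Yoneda lemma therefore gives natural equivalences
\[
\Nat(\overline U,G)\simeq\lim_{[q]\in\Delta}G(F[q])\simeq G(F[0]).
\]
The second one holds because all maps in the diagram are equivalences by (1) and $\Delta$ is weakly contractible. Thus $\overline U\simeq\Map(F[0],-)$.

Suppose that $L\scM$ has finite colimits. Then the tensor $E=S^2\otimes F[0]$ exists, and it corepresents the functor $X\mapsto[S^2,BUX]$ on $\scM[\we^{-1}]$. Like every object of the localization, $E$ is represented by an object of $\scM$. So the universal class in $[S^2,BUE]$ has finite depth by (2) and Theorem \ref{nil}. Every class in every $[S^2,BUX]$ is an image of it under a morphism of $\scM[\we^{-1}]$, which contradicts (3).

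Suppose that $L\scM$ has countable products. Choose classes $f_r\in[S^2,BUX_r]$ of depth greater than $r$, and let $X$ be the product of the $X_r$ in $L\scM$. Since $\overline U$ preserves products, some class in $[S^2,BUX]$ projects to all $f_r$. It has infinite depth, which contradicts Theorem \ref{nil}.
\end{proof}

\begin{rema}\label{path}
Condition (1) holds for $\scM=\scO\mbox{-}\Cat$. Indeed, the arrow category $X^{[1]}$ of an algebra is an algebra, and the two evaluations are homomorphisms. The natural transformation from the constant functor $0:[q]\to[q]$ to the identity therefore extends to a homomorphism $F[q]\to(F[q])^{[1]}$. This is a natural transformation from the composite $F[q]\to F[0]\to F[q]$ to the identity. The same argument applies to any structure on a category, or on a family of categories, which passes to arrow categories in this way.
\end{rema}

\section{Attaching cells}

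We now turn to the positive results. Filtering a free extension of an algebra by the number of new generators is a standard method (see \cite{Fr}). Since the pushout product axiom fails in $\Cat$, we have to determine the homotopy type of each stage directly.

\begin{leer}\label{cell}
Let $Q$ be a poset, let $A\subset Q$ be closed downwards, and put $V=Q\setminus A$. Let $W\subset V$ consist of the elements of $V$ lying above some element of $A$. Both $V$ and $W$ are closed upwards. We call $A\subset Q$ an \emph{acyclic cell} if
\begin{enumerate}
\item for each $b\in W$ there is a greatest element $rb\in A$ below $b$, and
\item the inclusion $W\subset V$ is a weak equivalence.
\end{enumerate}
Condition (1) says that $A\subset Q$ is a Dwyer map in the sense of \cite{T2}. The map $r:W\to A$ preserves the order.
\end{leer}

\begin{lem}\label{horn}
The inclusions $\cat\Sd^2\Lambda^q_l\subset\cat\Sd^2\Delta^q$ are acyclic cells.
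\end{lem}
\begin{proof}
Here $Q$ is the poset of nonempty chains of nonempty subsets of $[q]$, and $A$ consists of the chains containing neither $[q]$ nor $[q]\setminus\{l\}$. The map $r$ deletes these two sets from a chain. The inequalities $c\le c\cup\{[q]\}\ge\{[q]\}$ contract $V$. The inequalities $c\le c\cup\{[q]\}\ge rc\cup\{[q]\}$ show that the identity of $W$ is homotopic to a map which factors through the contractible poset $A$. So $W$ is contractible as well.
\end{proof}

\begin{prop}\label{attach}
Let $X$ be an $\scO$-algebra such that $\scO_X$ is $\Sigma$-free. Let $A\subset Q$ be an acyclic cell and $f:A\to X$ a functor. Then the map from $X$ to the pushout $Y$ of $X\leftarrow FA\to FQ$ in $\scO\mbox{-}\Cat$ is a weak equivalence.
\end{prop}
\begin{proof}
Put $\scP=\scO_X$ and $\underline n=\{1,\ldots,n\}$. For an injection $\varphi:\underline m\to\underline n$ operad composition defines a functor
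\[
\scP(n)\times A^{\underline n\setminus\im\varphi}\to\scP(m),\qquad(p,a)\mapsto p\langle\varphi,a\rangle.
\]
It inserts the constant $f(a_j)\in\scP(0)$ in the $j$-th input for $j\notin\im\varphi$ and renames the input $\varphi(i)$ as $i$. For bijections this is the action of the symmetric group. We use the same notation if $a$ is an $n$-tuple, in which case only its entries outside $\im\varphi$ are read.

\emph{Step 1: A presentation of $Y$.} By \ref{env}, $Y$ is the $\scP$-algebra generated by $Q$ subject to the relations $a=f(a)$. So it is a reflexive coequalizer of the free $\scP$-algebras on $Q\amalg A$ and on $Q$. Reflexive coequalizers of algebras are formed in $\Cat$. Hence a functor out of $Y$ is the same as a family of functors $e_n$ on the categories $\scP(n)\times Q^n$ which satisfy
\begin{equation}\label{rel}
e_n(p,b)=e_m(p\langle\varphi,b\rangle,b\varphi)\qquad\text{if $b_j\in A$ for all $j\notin\im\varphi$,}
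\end{equation}
on objects and on morphisms. We denote the universal family by $(p,b)\mapsto p(b)\in Y$.

\emph{Step 2: The category $\scG$.} Its objects are the triples $(n,p,b)$ with $p\in\ob\scP(n)$ and $b\in V^n$. We call $n$ the arity. A morphism $(m,p,b)\to(n,p',b')$ is a pair $(\varphi,g)$. Here $\varphi:\underline m\to\underline n$ is an injection such that $b\le b'\varphi$ and $b'_j\in W$ for $j\notin\im\varphi$, and $g:p\to p'\langle\varphi,rb'\rangle$ is a morphism in $\scP(m)$. Its composite with $(\psi,h):(n,p',b')\to(l,p'',b'')$ consists of $\psi\varphi$ and
\[
p\xrightarrow{\ g\ }p'\langle\varphi,rb'\rangle\xrightarrow{h\langle\varphi,rb'\rangle}p''\langle\psi,rb''\rangle\langle\varphi,rb'\rangle\longrightarrow p''\langle\psi\varphi,rb''\rangle,
\]
where the last arrow is induced by the inequalities $rb'_j\le rb''_{\psi(j)}$, $j\notin\im\varphi$. Arrows induced by inequalities commute with arrows induced by morphisms of $\scP$, because $\langle\varphi,-\rangle$ is a functor of two variables, and there is at most one inequality between two tuples. So both bracketings of a triple composite consist of the three given morphisms of $\scP$ followed by the arrow induced by one and the same inequality. Thus $\scG$ is a category. Let $\scG_n$ be the full subcategory of objects of arity at most $n$. Then $\scG_0=X$.

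\emph{Step 3: $X\to Y$ is a retract of $\scG_0\subset\scG$.} Define $\Phi:\scG\to Y$ by $\Phi(n,p,b)=p(b)$, and let $\Phi(\varphi,g)$ be the composite
\[
p(b)\xrightarrow{g(b)}p'\langle\varphi,rb'\rangle(b)=p'(c)\longrightarrow p'(b').
\]
Here $c\le b'$ is given by $c_{\varphi(i)}=b_i$ and $c_j=rb'_j$ for $j\notin\im\varphi$. Using \eqref{rel} and moving inequalities past morphisms of $\scP$ as in Step 2, we see that $\Phi$ is a functor.

To construct a section, choose one object in each $\Sigma_m$-orbit of $\ob\scP(m)$. Given $(p,b)\in\scP(n)\times Q^n$, consider the injections $\iota:\underline m\to\underline n$ with image $\{j;\ b_j\in V\}$. Since $\scP$ is $\Sigma$-free, there is exactly one for which $p\langle\iota,b\rangle$ is a chosen object. With this $\iota$ put
\[
e_n(p,b)=(m,p\langle\iota,b\rangle,b\iota).
\]
Let $h:p\to p'$ and $b\le b'$, and let $\iota'$ be the injection belonging to $(p',b')$. Since $V$ is closed upwards, $\iota=\iota'\varphi$ for a unique $\varphi$. For $j\notin\im\iota'$ put $d_j=b'_j$. For $j\in\im\iota'\setminus\im\iota$ we have $b_j\in A$ and hence $b'_j\in W$, and we put $d_j=rb'_j$. Then $b_j\le d_j$ for all $j\notin\im\iota$. We send the given morphism to $(\varphi,g)$, where
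\[
g:p\langle\iota,b\rangle\to p'\langle\iota,d\rangle=p'\langle\iota',b'\rangle\langle\varphi,rb'\iota'\rangle
\]
is induced by $h$ and these inequalities. The composite in $\scG$ of two such morphisms is induced by the composite in $\scP(n)$ and by inequalities, so $e_n$ is a functor. The uniqueness of $\iota$ implies \eqref{rel}. We obtain a functor $\Psi:Y\to\scG$. By \eqref{rel} for the universal family, $\Phi e_n$ is the functor $(p,b)\mapsto p(b)$. So $\Phi\Psi=\id$, and both $\Phi$ and $\Psi$ are functors under $X$.

\emph{Step 4: Each inclusion $\scG_{n-1}\subset\scG_n$ is a weak equivalence.} This will complete the proof, because $N\scG$ is the union of the $N\scG_n$.

Let $V^n_+\subset V^n$ consist of the tuples with at least one entry in $W$. Let $\scE\subset\scG_n$ be the full subcategory of objects of arity $n$, let $\scE'\subset\scE$ be the full subcategory of objects with $b\in V^n_+$, and let $\scG'$ be the full subcategory on the objects of $\scG_{n-1}$ and $\scE'$. Morphisms do not decrease the arity, and an object of $\scE$ receiving a morphism from $\scG_{n-1}$ lies in $\scE'$. Therefore
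\[
N\scG_n=N\scG'\cup_{N\scE'}N\scE.
\]
Since $W$ is closed upwards, $NV^n_+\subset NV^n$ is the $n$-fold pushout product of the trivial cofibration $NW\subset NV$ of simplicial sets, and so it is a weak equivalence. The categories $\scE'$ and $\scE$ are the Grothendieck constructions of the $\Sigma_n$-actions on $\scP(n)\times V^n_+$ and $\scP(n)\times V^n$. By \cite[Theorem 1.2]{T1} the inclusion $\scE'\subset\scE$ is a weak equivalence, and hence so is $\scG'\subset\scG_n$.

To $\scG_{n-1}\subset\scG'$ we apply Quillen's Theorem A \cite{Q}. For $y\in\scG_{n-1}$ the comma category $\scG_{n-1}/y$ has a terminal object. Let $y=(n,p,b)\in\scE'$, and let $\mathcal S$ be the poset of proper subsets of $\underline n$ which contain $\{j;\ b_j\notin W\}$. It has a least element because $b\in V^n_+$. There is a functor
\[
\scG_{n-1}/y\to\mathcal S,\qquad(\varphi,g)\mapsto\im\varphi.
\]
For $S\in\mathcal S$ let $\iota$ be the increasing injection with image $S$, and consider
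\[
(\iota,\id):(|S|,p\langle\iota,rb\rangle,b\iota)\to y.
\]
An object $(\varphi,g)$ of $\scG_{n-1}/y$ maps to this object if and only if $\im\varphi\subset S$, and then $(\iota^{-1}\varphi,g)$ is the only such map. So our functor has a right adjoint, and $\scG_{n-1}/y$ is contractible.
\end{proof}

We call a homomorphism of $\scO$-algebras a \emph{fibration} if its underlying functor is a fibration in the sense of \ref{facts}(3), and a \emph{cofibration} if it has the left lifting property with respect to trivial fibrations.

\begin{lem}\label{cof}
If $\scO$ is $\Sigma$-free and $X$ is cofibrant, then $\scO_X$ is $\Sigma$-free.
\end{lem}
\begin{proof}
By freely adjoining a constant to the operad $\ob\scO$ of sets we obtain an operad whose $n$-th term is $\coprod_{m\ge0}\ob\scO(n+m)/\Sigma_m$. The group $\Sigma_n$ acts freely on this set. Let $\scO^+(n)$ be the category with this set of objects and exactly one morphism from any object to any other. Then $\scO^+$ is a $\Sigma$-free operad in $\Cat$ which receives a map from $\scO$. The category $\scO^+(0)$ is nonempty, so $\scO^+(0)\to\ast$ has the right lifting property with respect to all functors which are injective on objects. In particular it is a trivial fibration. Hence there is a homomorphism $X\to\scO^+(0)$, and by \ref{env} an operad map $\scO_X\to\scO^+$.
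\end{proof}

\begin{prop}\label{lift}
These fibrations and cofibrations define a left semi-model structure on $\scO\mbox{-}\Cat$ if $\scO$ is $\Sigma$-free, and a model structure if $\scO_\ast$ is $\Sigma$-free.
\end{prop}
\begin{proof}
The category $\scO\mbox{-}\Cat$ is locally presentable. Let $I$ and $J$ be the images under $F$ of the two generating sets of \ref{facts}(3). By the small object argument every map factors as a relative $I$-cell complex followed by a trivial fibration, and as a relative $J$-cell complex followed by a fibration. Both kinds of cell complexes are cofibrations. The nerve preserves filtered colimits of algebras, so weak equivalences are closed under transfinite composition.

If $\scO_\ast$ is $\Sigma$-free, Lemmas \ref{red} and \ref{horn} and Proposition \ref{attach} show that every relative $J$-cell complex is a weak equivalence. If $\scO$ is $\Sigma$-free, Lemma \ref{cof} gives the same conclusion for those with cofibrant domain. By the retract argument a trivial cofibration, with cofibrant domain in the second case, is a retract of a relative $J$-cell complex. So it has the required lifting property.
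\end{proof}

\section{Comparing $\scO$-categories with $B\scO$-spaces}

We regard $K(\mathbb Z,k)$ as a topological abelian group, and hence as an algebra over every topological operad.

\begin{theo}\label{mainA}
For an operad $\scO$ in $\Cat$ the following are equivalent.
\begin{enumerate}
\item $\scO$ is $\Sigma$-free.
\item $B$ induces an equivalence $\scO\mbox{-}\Cat[\we^{-1}]\simeq B\scO\mbox{-}\Top[\we^{-1}]$.
\item $K(\mathbb Z,2)$ is isomorphic in $B\scO\mbox{-}\Top[\we^{-1}]$ to the classifying space of an $\scO$-category.
\item $\scO\mbox{-}\Cat$ has a left semi-model structure with weak equivalences $\we$.
\item $L(\scO\mbox{-}\Cat)$ has finite colimits.
\item $L(\scO\mbox{-}\Cat)$ has countable products.
\end{enumerate}
\end{theo}
\begin{proof}
By \ref{facts}, condition (1) implies (2) and (6), and (4) implies (5). Clearly (2) implies (3), and (1) implies (4) by Proposition \ref{lift}.

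Suppose that $\scO$ is not $\Sigma$-free. Choose an object $t\in\scO(n)$ fixed by a nontrivial permutation, and an index $i$ moved by that permutation. Then $n\ge2$, and the $i$-th variable of $t$ is a Taylor variable on every $\scO$-category $X$. So every map $S^2\to BX$ has finite depth. On $K(\mathbb Z,2)$ the operation $t$ is the sum, and $Df$ is a translate of $f$. So a generator of $\pi_2$ has infinite depth, and (3) fails. The commutative monoids of Lemma \ref{deep} are $\scO$-algebras. By Remark \ref{path} and Proposition \ref{obstr}, conditions (5) and (6) fail as well.
\end{proof}

\begin{theo}\label{mainB}
For an operad $\scO$ in $\Cat$ the following are equivalent.
\begin{enumerate}
\item $\scO$ admits a map to a reduced $\Sigma$-free operad.
\item Thomason's model structure lifts to $\scO\mbox{-}\Cat$, with fibrations and weak equivalences defined on underlying categories.
\item $\scO\mbox{-}\Cat$ has some model structure with weak equivalences $\we$.
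\end{enumerate}
In this case $\Ex^2N:\scO\mbox{-}\Cat\to N\scO\mbox{-}\SSets$ is the right adjoint of a Quillen equivalence for the structure in (2).
\end{theo}
\begin{proof}
Condition (1) implies (2) by Lemma \ref{red} and Proposition \ref{lift}, and (2) implies (3). A model structure on $\scO\mbox{-}\Cat$ induces one on the category of algebras under the terminal algebra, with the same weak equivalences. This category is $\scO_\ast\mbox{-}\Cat$. So (3) implies that $\scO_\ast$ is $\Sigma$-free by Theorem \ref{mainA}, which gives (1).

The functor $\Ex^2$ preserves products. Hence $\Ex^2NX$ is an algebra over $\Ex^2N\scO$, and by restriction over $N\scO$, and $NX\to\Ex^2NX$ is a natural weak equivalence of $N\scO$-algebras. The functor $\Ex^2N$ between our two locally presentable categories preserves limits and filtered colimits, so it has a left adjoint. It preserves fibrations and weak equivalences. By \ref{facts}(1) and (2) it induces an equivalence of homotopy categories.
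\end{proof}

The conditions of the two theorems are different.

\begin{exam}\label{counter}
Let $\scO$ be the operad of sets, regarded as discrete categories, which is generated by a unary operation $s$ and a ternary operation $\mu$ subject to
\[
\mu(x,y,s(z))=\mu(y,x,z).
\]
Read from left to right, this is a rewriting rule which lowers the number of occurrences of $s$ and has no overlaps with itself. So every term has a unique normal form. Thus $\scO(n)$ is the set of terms in which each of $x_1,\ldots,x_n$ occurs exactly once and no third argument of $\mu$ begins with $s$. The group $\Sigma_n$ acts on it by renaming the variables, hence freely, and $(*)$ holds for $\scO$.

The unique constant $e$ of $\scO_\ast$ satisfies $s(e)=e$, so that $\mu(x,y,e)=\mu(y,x,e)$. Hence $\scO_\ast$ is not $\Sigma$-free, and $\scO\mbox{-}\Cat$ has no model structure with weak equivalences $\we$.

The same is true for the operad $\scO^+$ from the proof of Lemma \ref{cof}, because $\scO$ maps to it. This operad is $\Sigma$-free and all $\scO^+(n)$ are contractible. So the existence of a model structure depends on more than the homotopy type of the operad.
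\end{exam}

\section{Applications}

The operads $\scM_n$, $\mathcal Br$ and $\mathcal Perm$ for $n$-fold monoidal, strict braided monoidal and permutative categories are reduced and $\Sigma$-free. Their classifying spaces are $E_n$, $E_2$ and $E_\infty$ operads respectively (see \cite{BFSV} and \cite[Section 11]{FSV}). So Theorem \ref{mainB} gives:

\begin{coro}
The categories $\scM_n\mbox{-}\Cat$ for $1\le n\le\infty$, $\mathcal Br\mbox{-}\Cat$ and $\mathcal Perm\mbox{-}\Cat$ are model categories, Quillen equivalent to the categories of simplicial algebras over an $E_n$, an $E_2$ and an $E_\infty$ operad respectively. \qed
\end{coro}

Proposition \ref{obstr} also applies to structures which are not described by a one-colored operad.

\begin{theo}
None of the following categories has a model structure with the indicated weak equivalences:
\begin{enumerate}
\item commutative monoids in $\Cat$, with the weak equivalences of underlying categories;
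\item operads in $\Cat$, with the maps which are weak equivalences in each arity;
\item bipermutative categories in the sense of \cite[VI.3]{May} and strict morphisms, with the weak equivalences of underlying categories.
\end{enumerate}
\end{theo}
\begin{proof}
Part (1) is Theorem \ref{mainB} for $\Com$. In the other two cases a model structure would pass to the category $\scM$ of objects under any fixed object. By \ref{facts}(4) it suffices to find such an $\scM$ to which Proposition \ref{obstr} applies. In both cases $\scM$ will be locally presentable and $U$ will preserve limits and filtered colimits, so that $F$ exists. Condition \ref{obstr}(1) then follows as in Remark \ref{path}.

(2) Let $\scM$ be the category of operads $\scP$ under $\Com$, and let $U\scP=\scP(0)$. The image of $\Com(2)$ defines a natural commutative binary operation $t$ on $\scP(0)$. A commutative monoid $M$ in $\Cat$ gives an operad under $\Com$ with $\scP(n)=M$ for all $n$, trivial $\Sigma_n$-actions, and composition by addition. For this operad $t$ is the sum of $M$. So the depths are unbounded by Lemma \ref{deep}.

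(3) Let $\scM$ be the category of bipermutative categories under the discrete semiring $\mathbb N$, let $U$ be the underlying category, and let $t=\oplus$. In an object of $\scM$ the additive symmetry $c$ satisfies $c_{1,1}=\id$. Strict distributivity gives $c_{x,x}=c_{1,1}\otimes\id_x=\id$ for all $x$. So the first variable of $t$ is a Taylor variable, with $\theta=c$. For a commutative monoid $M$ in $\Cat$ the multiplication
\[
(m,x)(m',x')=(mm',mx'+m'x)
\]
makes $\mathbb N\times M$ a commutative semiring in $\Cat$, and hence an object of $\scM$. It contains $M=\{0\}\times M$ as an additive submonoid and as a union of components. Again Lemma \ref{deep} applies.
\end{proof}

Strict $d$-categories also model all homotopy types, and they carry a Thomason model structure \cite{OAI}. But for finite $d$ they do not remove the need for $\Sigma$-freeness.

\begin{theo}
Let $\scO$ be an operad in $\SSets$ for which some $\Sigma_n$ does not act freely on $\scO(n)$, and let $k\ge2$. Then $K(\mathbb Z,k)$ is not weakly equivalent, as an $|\scO|$-space, to the realization of a $k$-coskeletal $\scO$-algebra. In particular, if an operad in strict $d$-categories is not $\Sigma$-free and $k>d\geq 1$, then none of its algebras models $K(\mathbb Z,k)$ by means of the Street nerve.
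\end{theo}
\begin{proof}
A permutation which fixes a simplex fixes its vertices. So some vertex of $\scO(n)$ defines an operation with a Taylor variable on all algebras. A generator of $\pi_kK(\mathbb Z,k)$ has infinite depth, while in a $k$-coskeletal algebra all depths are finite. The Street nerve preserves products, and the nerve of a strict $d$-category is $(d+1)$-coskeletal \cite{St}.
\end{proof}

Finally, let $\scV$ be a variety of finitary one-sorted algebras. A $\scV$-category is a $\scV$-algebra in $\Cat$, or equivalently a category internal to $\scV$. A term $t$ is \emph{idempotent} if $t(x,\ldots,x)=x$ holds in $\scV$. It is a \emph{Taylor term} if in addition, for each $i$, an identity $t_a=t_b$ with $a_i\neq b_i$ holds in $\scV$. We call a space \emph{aspherical} if $\pi_k=0$ for $k\ge2$ at all base points.

\begin{theo}\label{var}
Let $\scV$ be a variety.
\begin{enumerate}
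\item Suppose that $\scV$ has a Taylor term. Then $\pi_k(X,x)=\Fil_0\pi_k(X,x)$ for every simplicial $\scV$-algebra $X$ and all $k\ge2$. The classifying space of every $\scV$-category is aspherical, and the nerve induces an equivalence between the homotopy categories of $\scV$-categories and of aspherical simplicial $\scV$-algebras.
\item Suppose that $\scV$ has no Taylor term. Then every nonempty small category is a retract of the underlying category of a $\scV$-category.
\end{enumerate}
In particular, all $\scV$-categories are aspherical if and only if $\scV$ has a Taylor term.
\end{theo}
\begin{proof}
(1) For a Taylor term $t$, formula \eqref{sum} and idempotency give $\sum_i\partial_it=\id$ on $\pi_k(X,x)$. By Proposition \ref{halve} we have $\Fil_r\pi_k=\Fil_{r-1}\pi_k$ for all $r\ge1$. The first two claims now follow from Proposition \ref{fil}. The fundamental groupoid functor $\Pi$ preserves finite products and weak equivalences, so it takes simplicial $\scV$-algebras to $\scV$-categories. The natural homomorphisms $X\to N\Pi X$ and $\scC\to\Pi N\scC$ are weak equivalences if $X$ and $N\scC$ are aspherical. So $\Pi$ induces an inverse of $N$.

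(2) By Taylor's theorem (\cite{Tay}; see \cite[Theorem 6.5]{BP} for this form) the clone of idempotent terms of $\scV$ admits a homomorphism to the clone of projections. So to each idempotent term $t(x_1,\ldots,x_n)$, taken modulo the identities of $\scV$, one can assign a variable $x_{\xi(t)}$. This assignment commutes with the substitution of variables for variables and fixes each $x_i$.

Let $T(S)$ be the free algebra on a nonempty set $S$, and let $T^\circ(S)$ be the preimage of the generator under $T(S)\to T(\ast)$. Then $t(s_1,\ldots,s_n)\mapsto s_{\xi(t)}$ is a natural retraction of $S\to T^\circ(S)$. Apply this in each degree to the nerve of a nonempty category $\scC$. We find that $N\scC$ is a retract of $T^\circ(N\scC)$, which is a union of components of the simplicial $\scV$-algebra $T(N\scC)$. Sending the other components to a vertex, we see that $N\scC$ is a retract of $T(N\scC)$. Since $\cat$ preserves finite products, $\cat T(N\scC)$ is a $\scV$-category, and it has $\scC=\cat N\scC$ as a retract.
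\end{proof}

\end{document}
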